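\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newcommand{\cc}{\mathbf{c}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\bar{\mathcal{M}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pmin}{p_{\min}}

\title{An elementary proof of the fast rate\\ for vector quantization in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levrard [\textit{Ann. Statist.} \textbf{43} (2015) 592--619] proved that, under a margin condition, the excess distortion of an empirically optimal quantizer in a separable Hilbert space is $\mathcal{O}(1/n)$, with an explicit dependence on the source distribution. His argument combines a localization theorem for empirical processes, concentration inequalities and Slepian's lemma.

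This paper gives a short and self-contained proof of the same theorem, with smaller constants, which uses none of these tools. An exponential moment of the excess distortion is bounded directly by a Gaussian integral, through a comparison that involves one observation and two codebooks at a time. The required geometric consequences of the margin condition are also proved from scratch.
\end{abstract}

\section{Introduction}

The purpose of vector quantization is to summarize a probability distribution $P$ on a separable Hilbert space $\HH$ by $k$ points. These code points form a codebook $\cc=(c_1,\ldots,c_k)$, whose quality is measured by the distortion
\[
R(\cc)=P\min_{j\le k}\|x-c_j\|^2 .
\]
Here $Pf$ stands for $\int f\,dP$. When $P$ is only known through an independent sample $X_1,\ldots,X_n$, with empirical distribution $P_n$, the usual choice is a minimizer $\hat\cc_n$ of the empirical distortion $\hat R_n(\cc)=P_n\min_j\|x-c_j\|^2$. The question is then how fast its loss $\ell(\hat\cc_n)=R(\hat\cc_n)-\inf R$ decreases with $n$.

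For boundedly supported sources, the expected loss is $\mathcal{O}(1/\sqrt n)$, in $\RR^d$ \cite{LLZ} as well as in Hilbert spaces \cite{BDL}. Faster rates were obtained in finite dimension, under regularity assumptions, in \cite{Pollard,Chou,AGG,Lev13}. Levrard \cite{Lev15} then introduced a margin condition, which limits the mass of $P$ near the boundaries of the optimal cells. He showed that it yields a nonasymptotic and dimension-free bound of order $1/n$. A refinement in expectation, built on the same structural results, appears in \cite{Lev18}.

The proof in \cite{Lev15} has two parts. The first one shows that the loss grows quadratically away from the optimal codebooks. The second one applies a localization theorem derived from \cite{BBM}, which rests on Talagrand's concentration inequality and on peeling. The local complexity required by that theorem is controlled through the bounded difference inequality, a maximal inequality, symmetrization, a comparison of Rademacher and Gaussian averages and, following \cite{CPR}, Slepian's lemma. The last two steps may now be replaced by Maurer's vector contraction inequality \cite{Maurer}. However, that inequality bounds an expectation, so concentration and localization would still be needed.

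In the present paper, the whole second part is replaced by one elementary inequality, Proposition~\ref{comparison}, whose proof consists of Jensen's inequality and a Gaussian integral over a half-space. The theorem then follows by completing a square. The first part keeps the plan of \cite{Lev15}, but is derived from two short lemmas, one on the slope of $R$ and one on its values along segments. No result from quantization theory or from empirical process theory is assumed.

Several ideas are borrowed. Symmetrizing and contracting the Laplace transform of a process with a negative quadratic offset, instead of localizing, is the method of Lecu\'e and Rigollet \cite{LR}; see also \cite{LRS,KRV}. These works concern real-valued predictors. Proposition~\ref{comparison} is a weighted exponential counterpart of the inequality of \cite{Maurer}, where a slow rate for $k$-means is given as an application, and it follows the term-by-term scheme of \cite{LT,Maurer}. A vector contraction inequality for convex functions of Rademacher suprema is given in Theorem~E.1 of \cite{LYYZ}. Finally, making squared distances linear with one extra coordinate is a classical device, which was recently combined with Maurer's inequality in \cite{CK} to study coresets.

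Section~\ref{sec:notation} sets the notation and states the geometric results. Section~\ref{sec:results} states the risk bound and compares it with the original one. All the proofs are in Section~\ref{sec:proofs}.

\section{Notation and definitions}\label{sec:notation}

The setting is that of \cite{Lev15}. The closed ball with center $a$ and radius $t$ is written $\BB(a,t)$, and $\BB(A,t)=\bigcup_{a\in A}\BB(a,t)$. It is assumed throughout that $k\ge2$, and that the support of $P$ lies in $\BB(0,M)$ and has more than $k$ points. The space $\HH^k$ carries the norm $\|\cc\|^2=\sum_j\|c_j\|^2$, and we set
\[
K=\BB(0,M)^k,\qquad \gamma(\cc,x)=\min_{j\le k}\|x-c_j\|^2 .
\]
Let $R_j^*$ be the infimum of the distortion over codebooks with $j$ points, so that $\ell(\cc)=R(\cc)-R_k^*$. The set of minimizers of $R$ is denoted by $\MM$, and $\Mb\subset\MM$ contains one representative of each of them up to relabeling.

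The Voronoi cells of $\cc$, and the partition obtained by breaking ties in favor of the smallest label, are
\[
V_j(\cc)=\{x : \|x-c_j\|^2=\gamma(\cc,x)\},\qquad
W_j(\cc)=V_j(\cc)\setminus\bigcup_{i<j}V_i(\cc).
\]
The bounds involve the two quantities
\[
B=\inf_{\cc^*\in\MM,\ i\ne j}\|c_i^*-c_j^*\|,\qquad
\pmin=\inf_{\cc^*\in\MM,\ j\le k}P(V_j(\cc^*)).
\]

\begin{prop}\label{basic}
The set $\MM$ is a nonempty subset of $K$. Moreover, $\alpha=R^*_{k-1}-R^*_k$ is positive, $B^2\ge\alpha$ and $\pmin\ge\alpha/(4M^2)$.
\end{prop}

The mass lying near the optimal boundaries is measured by
\[
p(t)=\sup_{\cc^*\in\MM}P\bigl(\BB(N_{\cc^*},t)\bigr),\qquad\text{where}\quad
N_{\cc^*}=\bigcup_{i\ne j}V_i(\cc^*)\cap V_j(\cc^*).
\]

\begin{Def}[Margin condition \cite{Lev15}]
The margin condition with radius $r_0>0$ is the requirement that
\begin{equation}\label{margin}
p(t)\le\frac{B\pmin}{128M^2}\,t\qquad\text{for } 0\le t\le r_0 .
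\end{equation}
\end{Def}

\begin{Def}[Separation factor \cite{Lev15}]
The separation factor $\varepsilon$ is the infimum of $\ell$ over the local minimizers of $R$ on $\HH^k$ that are not in $\MM$, with $\inf\emptyset=+\infty$.
\end{Def}

Under the margin condition, we set
\[
r=\frac{Br_0}{4\sqrt2\,M},\qquad
\delta=\varepsilon\wedge\frac{\pmin r^2}{2},\qquad
d(\cc)=\inf_{\cc^*\in\MM}\|\cc-\cc^*\| .
\]
The segment between two code points of $\cc^*\in\MM$ meets $N_{\cc^*}$ inside $\BB(0,M)$, so $p(2M)=1$. As $B\le2M$, condition \eqref{margin} forces $r_0<2M$, and therefore $r\le M$.

The next statement gathers what is needed from the margin condition. It corresponds to Proposition~2.2 of \cite{Lev15}.

\begin{prop}\label{growth}
Under the margin condition, $\MM$ is finite, $\varepsilon>0$, and every $\cc\in K$ satisfies
\[
\ell(\cc)\ge\frac{\pmin}{2}\,d(\cc)^2\quad\text{if } d(\cc)\le r,
\qquad\qquad
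\ell(\cc)\ge\delta\quad\text{if } d(\cc)\ge r .
\]
In particular, $\ell(\cc)\ge\delta\min(1,d(\cc)^2/r^2)$.
\end{prop}

\section{Results}\label{sec:results}

\subsection{Risk bound}

\begin{teo}\label{main}
Let $P$ satisfy the margin condition with radius $r_0$, and set
\[
\kappa_0=\frac{4kM^2}{\delta}=4kM^2\Bigl(\frac1\varepsilon\vee\frac{64M^2}{\pmin B^2r_0^2}\Bigr).
\]
For all $n\ge1$ and $\tau>0$, with probability larger than $1-e^{-\tau}$, every minimizer $\hat\cc_n$ of $\hat R_n$ satisfies
\begin{equation}\label{bound}
\ell(\hat\cc_n)\le 105\,\kappa_0M^2\,\frac{k\log2+\log|\Mb|+\tau}{n}.
\end{equation}
\end{teo}

With the same assumptions, the same $\kappa_0$ and the same probability, Theorem~3.1 of \cite{Lev15} asserts that
\[
\ell(\hat\cc_n)\le C_0\kappa_0\frac{(k+\log|\Mb|)M^2}{n}+(9\kappa_0+4)\frac{16M^2}{n}\,\tau
\]
for an absolute constant $C_0$. Since $105<9\times16$, that theorem follows from \eqref{bound} with $C_0=105$, including its explicit deviation term.

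\subsection{Large samples}

Theorem~1 of \cite{Lev18} shows that, in expectation and for large $n$, the factor $\kappa_0$ may be replaced by a multiple of $1/\pmin$. The computation that proves Theorem~\ref{main} also gives this improvement, in deviation.

\begin{cor}\label{large}
In the setting of Theorem~\ref{main}, suppose that the right-hand side of \eqref{bound} is smaller than $\delta$. Then, with probability larger than $1-2e^{-\tau}$,
\[
\ell(\hat\cc_n)\le\frac{840M^2}{\pmin}\,\frac{k\log2+\log|\Mb|+\tau}{n}.
\]
\end{cor}

\section{Proofs}\label{sec:proofs}

Two standard observations are used repeatedly. First, let $\Pi:\HH^k\to K$ project each code point onto $\BB(0,M)$. The projection onto this ball is $1$-Lipschitz and fixes the support of $P$, so $R(\Pi\cc)\le R(\cc)$.

Second, define $G(\cc)\in\HH^k$ by $G_j(\cc)=2P\bigl((c_j-x)\one_{W_j(\cc)}(x)\bigr)$. This is the formula for the gradient of $R$ in \cite{Pollard}, but no differentiability is assumed here. Moving the code points while keeping the cells of $\cc$ gives, for all $\cc,\uu\in\HH^k$,
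\begin{equation}\label{frozen}
R(\cc+\uu)\le R(\cc)+\langle G(\cc),\uu\rangle+\sum_{j=1}^kP(W_j(\cc))\|u_j\|^2 .
\end{equation}
Taking $\uu=-tG(\cc)$ with small $t>0$ shows that $G(\cc)=0$ at every local minimizer. Each code point of a local minimizer whose cell has positive mass is thus the mean of that cell, and lies in $\BB(0,M)$. The same holds with $P_n$ in place of $P$.

\subsection{Proof of Proposition~\ref{basic}}

The weak lower semicontinuity of $R$ is used in \cite{Fischer,Lev15}. The following lemma says a little more: the whole segment from a term of a sequence to its weak limit has low distortion. It is the only compactness argument in the paper.

\begin{lem}\label{segment}
Let $(\cc^m)$ be a sequence in $K$ with $R(\cc^m)\to L$. There is $\cc\in K$ such that, along a subsequence, the maximum of $R$ on the segment $[\cc,\cc^m]$ tends to $L$. In particular, $R(\cc)\le L$.
\end{lem}

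\begin{proof}
Extract a subsequence that converges weakly to some $\cc\in K$, and set $\uu^m=\cc^m-\cc$. For $t\in[0,1]$,
\[
\|x-c_j-tu^m_j\|^2-\|x-c_j^m\|^2
=2(1-t)\langle x-c_j,u_j^m\rangle-(1-t^2)\|u^m_j\|^2
\le2|\langle x-c_j,u_j^m\rangle| .
\]
Hence $R(\cc+t\uu^m)\le R(\cc^m)+2\sum_jP|\langle x-c_j,u_j^m\rangle|$. The last sum does not depend on $t$, and tends to $0$ by dominated convergence.
\end{proof}

Applied to a minimizing sequence projected onto $K$, the lemma shows that optimal codebooks exist, for any number of code points. Add to an optimal codebook of size $k-1$ a point of the support that it does not contain. This strictly decreases $\gamma$ near that point and increases it nowhere, so $\alpha>0$.

A code point whose cell $W_j(\cc)$ has zero mass can be deleted without changing $R$. Consequently,
\begin{equation}\label{outside}
\text{every local minimizer $\cc\notin K$ satisfies }\ell(\cc)\ge\alpha ,
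\end{equation}
and in particular $\MM\subset K$. Finally, we merge two cells, as in \cite{ORSS}. For $\cc^*\in\MM$ and $i\ne j$, moving $c_i^*$ onto $c_j^*$ in \eqref{frozen} gives $\alpha\le P(V_i(\cc^*))\|c_i^*-c_j^*\|^2$. The two factors are at most $1$ and $4M^2$, which yields both lower bounds. \qed

\subsection{Proof of Proposition~\ref{growth}}

The margin condition enters through the following estimate on the slope of $R$. Its first step, that only points close to $N_{\cc^*}$ can change label, comes from \cite{AGG,Lev15}.

\begin{lem}\label{slope}
If $\cc^*\in\MM$, $\cc=\cc^*+\uu\in K$ and $\|\uu\|\le r$, then $\langle G(\cc),\uu\rangle\ge\pmin\|\uu\|^2$.
\end{lem}

\begin{proof}
Define the labels $i=i(x)$ and $j=j(x)$ by $x\in W_i(\cc^*)\cap W_j(\cc)$, and let $D$ be the set of $x\in\BB(0,M)$ for which they differ. For $x\in D$, the map $a\mapsto\|x-a\|^2$ is $4M$-Lipschitz on $\BB(0,M)$ and $\|x-c_j\|\le\|x-c_i\|$, so that
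\[
0\le\|x-c_j^*\|^2-\|x-c_i^*\|^2\le8M\|\uu\| .
\]
The middle term, divided by $2\|c_i^*-c_j^*\|$, is the distance from $x$ to the bisecting hyperplane of $c_i^*$ and $c_j^*$. This distance is thus at most $4M\|\uu\|/B\le r_0$. By continuity, the shortest segment from $x$ to the hyperplane contains a point $z$ with $\|z-c_i^*\|=\min_{l\ne i}\|z-c_l^*\|$, and such a point is in $N_{\cc^*}$. Therefore \eqref{margin} gives $P(D)\le\pmin\|\uu\|/(32M)$.

Since $|\langle c_l-x,u_l\rangle|\le2M\|\uu\|$ for every $l$ and every $x\in\BB(0,M)$,
\begin{align*}
\langle G(\cc),\uu\rangle=2P\langle c_{j(x)}-x,u_{j(x)}\rangle
&\ge2P\langle c_{i(x)}-x,u_{i(x)}\rangle-8M\|\uu\|P(D)\\
&\ge\langle G(\cc^*),\uu\rangle+2\sum_{l=1}^kP(W_l(\cc^*))\|u_l\|^2-\frac{\pmin}{4}\|\uu\|^2 .
\end{align*}
Now $G(\cc^*)=0$, and $P(W_l(\cc^*))\ge\pmin$ because $P(N_{\cc^*})=0$ by \eqref{margin}. The lemma follows.
\end{proof}

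\emph{Local growth.} With $\cc^*$ and $\uu$ as in the lemma, $h(t)=R(\cc^*+t\uu)$ is Lipschitz on $[0,1]$. Wherever $h'(t)$ exists, \eqref{frozen} applied to increments of both signs shows that $h'(t)=\langle G(\cc^*+t\uu),\uu\rangle$, which is at least $t\pmin\|\uu\|^2$. Integrating gives
\begin{equation}\label{local}
\ell(\cc)\ge\frac{\pmin}{2}\|\cc-\cc^*\|^2\qquad\text{for $\cc\in K$, $\cc^*\in\MM$, $\|\cc-\cc^*\|\le r$.}
\end{equation}
Set $\beta=\pmin r^2/2$. By \eqref{local}, a segment of $K$ on which $\ell<\beta$ has no point at distance exactly $r$ from an optimal codebook.

\medskip
\emph{Finiteness of $\MM$.} If $\MM$ were infinite, Lemma~\ref{segment}, applied to a sequence of distinct optimal codebooks, would provide two distinct optimal codebooks joined by a segment on which $\ell<\beta$. This segment would be shorter than $r$, and its endpoints would contradict \eqref{local}. So $\MM$ is finite, $d(\cc)$ is attained, and the first bound of the proposition is \eqref{local}.

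\medskip
\emph{The loss away from $\MM$.} Let $\mu=\inf\{\ell(\cc):\cc\in K,\ d(\cc)\ge r\}$, and suppose that $\mu<\beta$. Applied to a minimizing sequence, Lemma~\ref{segment} provides $\cc\in K$ with $\ell(\cc)\le\mu$, joined to a point where $d\ge r$ by a segment on which $\ell<\beta$. The continuous function $d$ never equals $r$ on this segment, so $d(\cc)>r$. Every $\cc'\in\HH^k$ close enough to $\cc$ then has $d(\Pi\cc')>r$, whence
\[
\ell(\cc')\ge\ell(\Pi\cc')\ge\mu\ge\ell(\cc).
\]
Thus $\cc$ is a nonoptimal local minimizer, with loss $\mu$. Whether or not $\mu<\beta$, we conclude that $\mu>0$ and $\mu\ge\varepsilon\wedge\beta=\delta$. This is the second bound.

\medskip
\emph{Positivity of $\varepsilon$.} A nonoptimal local minimizer $\cc\in K$ has $G(\cc)=0$, hence $d(\cc)>r$ by Lemma~\ref{slope}. Together with \eqref{outside}, this gives $\varepsilon\ge\mu\wedge\alpha>0$. \qed

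\subsection{Proof of Theorem~\ref{main}}\label{sec:mainproof}

Let $g_i=(g_{i1},\ldots,g_{ik})$, $i\le n$, be independent standard Gaussian vectors, independent of the sample, and let $|\cdot|$ denote the Euclidean norm. The following comparison is proved in Section~\ref{sec:comparison}.

\begin{prop}\label{comparison}
For $t$ in a countable set, let $w_t\ge0$, let $f_t:\HH\to\RR$ be $P$-integrable and let $\phi_t:\HH\to\RR^k$ be measurable. Suppose that, pointwise and for all $s,t$,
\begin{equation}\label{domination}
|f_t|\le|\phi_t|\qquad\text{and}\qquad|f_s-f_t|\le|\phi_s-\phi_t| .
\end{equation}
Then
\[
\EE\sup_t\,w_t\exp\bigl(n(P-P_n)f_t\bigr)\le
\EE\sup_t\,w_t\exp\Bigl(\sqrt{2\pi}\sum_{i=1}^n\langle g_i,\phi_t(X_i)\rangle\Bigr).
\]
\end{prop}

\emph{Linearization.} Fix $\cc^*\in\Mb$, and let $T(\cc^*)=\{\cc\in K:\|\cc-\cc^*\|=d(\cc)\}$. In $\HH\oplus\RR$, set
\[
\tilde x=(-2x,M),\qquad
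v_j(\cc)=\Bigl(c_j-c_j^*,\ \frac{\|c_j\|^2-\|c_j^*\|^2}{M}\Bigr),
\]
so that $\langle v_j(\cc),\tilde x\rangle=\|x-c_j\|^2-\|x-c_j^*\|^2$. The functions
\[
f_\cc(x)=\gamma(\cc,x)-\gamma(\cc^*,x),\qquad
\phi_\cc(x)=\bigl(\langle v_j(\cc),\tilde x\rangle\bigr)_{j\le k}
\]
satisfy \eqref{domination}, because the minimum of $k$ numbers is a $1$-Lipschitz function of them, and $f_{\cc^*}$ and $\phi_{\cc^*}$ vanish.

For $\cc\in T(\cc^*)$, the last coordinate of $v_j(\cc)$ is at most $\min(M,2\|c_j-c_j^*\|)$ in absolute value, so $\|v_j(\cc)\|^2\le5\min(M^2,\|c_j-c_j^*\|^2)$. As $r\le M$, Proposition~\ref{growth} gives
\begin{equation}\label{lifted}
\sum_{j=1}^k\|v_j(\cc)\|^2\le5\min\bigl(kM^2,d(\cc)^2\bigr)\le\rho\,\ell(\cc),
\qquad\text{with }\rho=\frac{5kM^2}{\delta}=\frac54\kappa_0 .
\end{equation}
Define
\[
Z(\cc^*)=\sup_{\cc\in T(\cc^*)}\Bigl(2(P-P_n)f_\cc-\frac1\rho\sum_{j=1}^k\|v_j(\cc)\|^2\Bigr).
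\]
By continuity, the supremum may be restricted to a countable dense subset. Since $Pf_\cc=\ell(\cc)$, inequality \eqref{lifted} shows that
\begin{equation}\label{erm}
\ell(\cc)\le Z(\cc^*)\qquad\text{whenever $\cc\in T(\cc^*)$ and $\hat R_n(\cc)\le\hat R_n(\cc^*)$.}
\end{equation}

\emph{The exponential moment.} Let $\lambda=1/(84\rho M^2)$ and $S_j=\sum_ig_{ij}\tilde X_i$. Apply Proposition~\ref{comparison} to $2\lambda f_\cc$ and $2\lambda\phi_\cc$, with weights $w_\cc=\exp(-\lambda n\sum_j\|v_j(\cc)\|^2/\rho)$, and complete the square:
\begin{align*}
\EE e^{\lambda nZ(\cc^*)}
&\le\EE\sup_{\cc}\,\exp\Bigl(\lambda\sum_{j=1}^k\Bigl[2\sqrt{2\pi}\,\langle v_j(\cc),S_j\rangle-\frac n\rho\|v_j(\cc)\|^2\Bigr]\Bigr)\\
&\le\EE\exp\Bigl(\frac{2\pi\lambda\rho}{n}\sum_{j=1}^k\|S_j\|^2\Bigr).
\end{align*}
Given the sample, the $\|S_j\|^2$ are independent and distributed as $\sum_i\sigma_ig_{i1}^2$, where $\sigma_1,\ldots,\sigma_n\ge0$ are the eigenvalues of the Gram matrix of $\tilde X_1,\ldots,\tilde X_n$. These eigenvalues sum to $\sum_i\|\tilde X_i\|^2\le5nM^2$. The numbers $\theta_i=4\pi\lambda\rho\sigma_i/n$ therefore sum to at most $5\pi/21<3/4$. Using $\prod_i(1-\theta_i)\ge1-\sum_i\theta_i$, we get
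\begin{equation}\label{moment}
\EE e^{\lambda nZ(\cc^*)}\le\EE\prod_{i=1}^n(1-\theta_i)^{-k/2}\le\Bigl(1-\frac{5\pi}{21}\Bigr)^{-k/2}<2^k .
\end{equation}
By Markov's inequality and a union bound, with probability larger than $1-e^{-\tau}$,
\begin{equation}\label{tail}
\max_{\cc^*\in\Mb}Z(\cc^*)\le84\rho M^2\,\frac{k\log2+\log|\Mb|+\tau}{n}.
\end{equation}

\emph{Conclusion.} Let $\hat\cc_n$ minimize $\hat R_n$. Replace each code point whose cell $W_j(\hat\cc_n)$ contains no observation by a code point whose cell contains one. This leaves $\hat R_n$ unchanged, cannot decrease $R$, and produces a codebook in $K$. After relabeling, that codebook lies in $T(\cc^*)$ for some $\cc^*\in\Mb$. Since $84\rho=105\kappa_0$, the bound \eqref{bound} follows from \eqref{erm} and \eqref{tail}. \qed

\subsubsection{Proof of Proposition~\ref{comparison}}\label{sec:comparison}

It is enough to treat $n=1$. Indeed, the factors $\exp(Pf_t-f_t(X_i))$ can then be replaced by $\exp(\sqrt{2\pi}\langle g_i,\phi_t(X_i)\rangle)$ one at a time, by conditioning on the variables with other indices and absorbing the other factors into $w_t$.

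Write $X=X_1$ and $g=g_1$. By convexity of the exponential, $e^{Pf_t-f_t(X)}\le\frac12Pe^{2f_t}+\frac12e^{-2f_t(X)}$. As $X$ has law $P$, it follows that
\[
\EE\sup_tw_te^{Pf_t-f_t(X)}\le\EE\sup_{s,t}\Bigl(\tfrac12w_se^{2f_s(X)}+\tfrac12w_te^{-2f_t(X)}\Bigr).
\]
Fix $s$, $t$ and a value $x$ of $X$, and put $a=\sqrt{2\pi}\,\phi_s(x)$ and $b=\sqrt{2\pi}\,\phi_t(x)$. It remains to show that
\begin{equation}\label{twopoint}
\tfrac12w_se^{2f_s(x)}+\tfrac12w_te^{-2f_t(x)}\le\EE\max\bigl(w_se^{\langle g,a\rangle},w_te^{\langle g,b\rangle}\bigr).
\end{equation}

Let $y=\sqrt{2\pi}f_s(x)$ and $z=-\sqrt{2\pi}f_t(x)$. By \eqref{domination}, $|y|\le|a|$, $|z|\le|b|$ and $y+z\le|a-b|$. Choose a unit vector $\nu$ with $\langle a-b,\nu\rangle=|a-b|$, and consider the event $A=\{\langle g-a,\nu\rangle\ge-y\}$. Multiplying the standard Gaussian density by $e^{\langle \cdot,a\rangle-|a|^2/2}$ shifts its mean to $a$. With $\Phi$ the standard normal distribution function, this gives
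\begin{align*}
\EE\,e^{\langle g,a\rangle}\one_A&=e^{|a|^2/2}\,\Phi(y)\ge e^{y^2/2}\,\Phi(y),\\
\EE\,e^{\langle g,b\rangle}\one_{A^c}&=e^{|b|^2/2}\,\Phi(|a-b|-y)\ge e^{z^2/2}\,\Phi(z).
\end{align*}
For a standard normal variable $\xi$ and any real $q$, the same shift and Jensen's inequality yield
\[
e^{q^2/2}\,\Phi(q)=\EE\,e^{q\xi}\one_{\{\xi>0\}}=\tfrac12\EE\,e^{q|\xi|}\ge\tfrac12e^{q\sqrt{2/\pi}} .
\]
The two expectations above are thus at least $\frac12e^{2f_s(x)}$ and $\frac12e^{-2f_t(x)}$. Bounding the maximum from below by its first term on $A$, and by its second term on $A^c$, proves \eqref{twopoint}. \qed

\subsection{Proof of Corollary~\ref{large}}

On the event \eqref{tail}, the codebook in $K$ built from $\hat\cc_n$ in Section~\ref{sec:mainproof} has loss smaller than $\delta$, so it satisfies $d<r$ by Proposition~\ref{growth}. On $T(\cc^*)\cap\{d\le r\}$, the same proposition gives \eqref{lifted} with $\rho=10/\pmin$. The derivation of \eqref{erm}--\eqref{tail} applies unchanged to these smaller sets and this value of $\rho$. Intersecting the two events gives the result. \qed

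\end{document}
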